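\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\E}{\mathbb{E}}

\title{Equilibrium Behaviors in Reputation Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{LP} characterize how often a patient player takes his Stackelberg action in the equilibria of a reputation game against myopic opponents. We give a short and self-contained proof of both of their theorems, under their assumptions. Play in our equilibrium is governed by one number, the patient player's debt. His action frequencies are controlled by averaging the debt's law of motion and its square. The proof needs no concentration inequality, no review blocks, and no folk theorem. It also yields strategies that are optimal after every history and do not depend on the prior, with an explicit error of order $\sqrt{1-\delta}$.
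\end{abstract}

\section{Introduction}\label{sec:intro}
A firm that might be committed to high quality can earn nearly as much as a firm that is known to be committed. This insight of \citet{FL} concerns payoffs, and leaves open how often the firm supplies high quality. \citet{LP} answer that question. When a patient player faces myopic opponents, the limiting equilibrium frequencies of his Stackelberg action fill an interval $[F^*,1]$, where $F^*$ is the value of a static program.

This paper gives a simpler proof of their result. The difficult direction is to turn a lottery over action profiles, which gives the patient player his Stackelberg payoff on average, into an equilibrium. The lottery may ask him to mix between actions with different payoffs. His gains must then be taken back later, and these corrections must be rare enough to leave his action frequencies almost unchanged. Li and Pei arrange this with a preparation phase, a punishment phase, and a sequence of blocks, each containing a review and absorbing and compensation subphases. They compute frequencies from a new concentration inequality and estimates of the length of a block. We know of no other proof.

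We use one rule at all histories. Whatever the patient player earns above his Stackelberg payoff is added to a \emph{debt}, which bears interest. When the debt is nearly zero, play follows a profile that cannot reduce it. When the debt is large, he is minmaxed. In between, play follows the target lottery. Incentives reduce to a telescoping sum. Squaring the law of motion of the debt shows that the high region is rarely visited. Since gains and losses balance, the same is then true of the low region.

The rule also handles the other parts of the construction. The debt stays at zero while the patient player imitates the commitment type, so reputation needs no phase of its own. Deviations are entered in the same account, so punishment needs none either. For the converse, we alter a bounded number of periods of any equilibrium play so that its frequencies lie in a fixed polytope. One compactness argument then gives the necessity statements of both theorems.

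Our proof draws on several earlier ideas. The theorems belong to \citet{LP}, as do the profile we use at low debt and the idea of compensating for excess payoffs. \citet*{FKM} keep a mixing long-run player indifferent by tracking an index of his realized payoffs. Our debt is such an index, or equivalently a promised continuation value in the sense of \citet*{APS}. Its law of motion is a discounted form of the queueing recursion of \citet{Lindley}, and squaring that recursion is the method of \citet{Kingman}. \citet{SW} use second moments of continuation payoffs to restrict discounted frequencies under imperfect monitoring. The scale $\sqrt{1-\delta}$ appears in the payoff convergence rates of \citet{HT} and in the analysis of chip strategies by \citet{Kawahara}. Our converse uses the counting argument of \citet{FL} and the payoff upper bound of \citet{FKM}, and we prove both in the form we need. What we add is the three-region rule, together with the observation that two averaging identities replace the block analysis.

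Section \ref{sec:model} describes the game and Section \ref{sec:results} states the results. Section \ref{sec:app} illustrates the equilibrium, Section \ref{sec:disc} comments on it, and Section \ref{sec:conc} concludes. The appendix contains complete proofs.

\section{Model}\label{sec:model}
The model is that of \citet{LP}. In each period $t=0,1,\ldots$, a long-lived player $1$ (he) meets a new player $2$ (she), who cares only about that period. They observe an independent public draw $\xi_t\sim U[0,1]$ and then simultaneously choose $a_t\in A$ and $b_t\in B$. The sets $A$ and $B$ are finite, with at least two elements each. Stage payoffs are $u_1$ and $u_2$, extended linearly to distributions, and $\BR_i$ is player $i$'s set of pure best replies. A \emph{Stackelberg action} maximizes $\min_{b\in\BR_2(a)}u_1(a,b)$ over $a\in A$.

\begin{Assumption}\label{A1}
There is exactly one Stackelberg action $a^*$, and $\BR_2(a^*)$ has exactly one element $b^*$.
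\end{Assumption}

Call $(\alpha,\beta)\in\Delta(A)\times\Delta(B)$ \emph{admissible} if $\supp(\beta)\subset\BR_2(\alpha)$. Admissible pairs form a compact set. Define
\[
\underline v_1\equiv\min_{(\alpha,\beta)\text{ admissible}}\ \max_{a\in A}u_1(a,\beta),
\qquad
\overline v_1\equiv\max_{(\alpha,\beta)\text{ admissible}}\ \min_{a\in\supp(\alpha)}u_1(a,\beta).
\]

\begin{Assumption}\label{A2}
The Stackelberg payoff $u_1(a^*,b^*)$ exceeds $\underline v_1$, and $a^*$ is not a best reply to $b^*$.
\end{Assumption}

Player $1$ privately knows his type. With probability $\pi\in(0,1)$ he is a \emph{commitment type}, who always plays $a^*$. Otherwise he is \emph{strategic} and maximizes the expectation of $\sum_t(1-\delta)\delta^t u_1(a_t,b_t)$, where $\delta\in(0,1)$. The history $h^t\equiv(a_s,b_s,\xi_s)_{s<t}$ is public. Strategies $\sigma_1$ of the strategic type and $\sigma_2$ of the player $2$s map $(h^t,\xi_t)$ to mixed actions, which we denote by $\alpha_t$ and $\beta_t$. Write $\NE(\delta,\pi)$ for the set of Bayes Nash equilibria $\sigma=(\sigma_1,\sigma_2)$.

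\paragraph{Discounted Frequencies:} Let $\E^\sigma$ denote expectation under $\sigma$ conditional on the strategic type. For a bounded process $(Y_t)$, write
\[
\langle Y_t\rangle\equiv\E^\sigma\Big[\sum_{t=0}^\infty(1-\delta)\delta^tY_t\Big].
\]
The \emph{discounted frequency} of action $a$ is $G^\sigma(a)\equiv\langle\mathbf 1\{a_t=a\}\rangle$.

\section{Results}\label{sec:results}
Let $\Gamma\equiv\{(\alpha,b)\in\Delta(A)\times B: b\in\BR_2(\alpha)\}$, a compact set. The \emph{marginal} of a lottery $q\in\Delta(\Gamma)$ is $\int\alpha\,dq\in\Delta(A)$, and its \emph{payoff} is $\int u_1(\alpha,b)\,dq$. Define
\begin{equation}\label{eq:F}
F^*\equiv\min\Big\{\int\alpha(a^*)\,dq\ :\ q\in\Delta(\Gamma),\ |\supp(q)|\le2,\ \int u_1(\alpha,b)\,dq\ge u_1(a^*,b^*)\Big\}.
\end{equation}
Let $\mathcal A$ be the set of marginals of those lotteries in $\Delta(\Gamma)$, with any support, whose payoff equals $u_1(a^*,b^*)$. The following are Theorems 1 and 2 of \citet{LP}.

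\begin{Theorem}\label{T1}
Fix $\pi\in(0,1)$ and let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item If $f\in[F^*,1]$ and $\varepsilon>0$, then for all $\delta$ close enough to $1$, some $\sigma\in\NE(\delta,\pi)$ has $|G^\sigma(a^*)-f|<\varepsilon$.
\item If $\widehat f<F^*$, then there is $\eta>0$ such that for all $\delta$ close enough to $1$, every $\sigma\in\NE(\delta,\pi)$ has $G^\sigma(a^*)>\widehat f+\eta$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
Fix $\pi\in(0,1)$ and let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item If $\alpha^*\in\mathcal A$ and $\varepsilon>0$, then for all $\delta$ close enough to $1$, some $\sigma\in\NE(\delta,\pi)$ has $\max_a|G^\sigma(a)-\alpha^*(a)|<\varepsilon$.
\item If $\overline v_1=u_1(a^*,b^*)$ and $\widehat\alpha\in\Delta(A)\setminus\mathcal A$, then there is $\eta>0$ such that for all $\delta$ close enough to $1$, every $\sigma\in\NE(\delta,\pi)$ has $\max_a|G^\sigma(a)-\widehat\alpha(a)|>\eta$.
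\end{enumerate}
\end{Theorem}

We obtain the first statements from a quantitative result. A positive affine transformation of $u_1$ changes neither the equilibria nor $F^*$ and $\mathcal A$, so from now on we normalize
\[
u_1(a^*,b^*)=0\qquad\text{and}\qquad|u_1|\le1.
\]
By Assumption \ref{A1}, we can fix $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:gamma}
\BR_2(\alpha)=\{b^*\}\quad\text{whenever}\quad\alpha(a^*)\ge\gamma.
\end{equation}
By Assumption \ref{A2}, we can fix $a'$ with $u_1(a',b^*)>0$. Let
\[
\alpha'\equiv\gamma a^*+(1-\gamma)a',\qquad c\equiv\min\{u_1(\alpha',b^*),\,-\underline v_1\}\in(0,1].
\]

\begin{Proposition}\label{P1}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\alpha^*\in\mathcal A$, and let $1-\delta\le c^2/9$. There is a profile $\sigma$ that belongs to $\NE(\delta,\pi)$ for every $\pi\in(0,1)$ and satisfies
\[
\max_{a\in A}|G^\sigma(a)-\alpha^*(a)|\le\frac{8}{c^2}\sqrt{1-\delta}.
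\]
\end{Proposition}

The strategies are optimal after every history, on or off the path, provided that player $2$ rules out the commitment type once she has seen an action other than $a^*$.

\section{An Economic Application}\label{sec:app}
\paragraph{Product Choice Game:} A firm works ($H$) or shirks ($L$), and each consumer buys a high-end ($h$) or a low-end ($l$) product. Before normalization, the firm earns $1-k$ at $(H,h)$, $1$ at $(L,h)$, $0$ at $(L,l)$, and a negative amount at $(H,l)$, where $k\in(0,1)$. A consumer is willing to buy $h$ when $H$ has probability at least $\theta\in(0,1)$. \citet{LP} compute $F^*=\theta(1-k)/(1-\theta k)$. The corresponding lottery puts weight $(1-k)/(1-\theta k)$ on $(\theta H+(1-\theta)L,\,h)$ and the rest on $(L,l)$.

In our equilibrium, measured in these units, each period of $(L,h)$ adds $k$ to the firm's debt and each period of $(L,l)$ pays off $1-k$. When the debt is nearly zero, consumers buy $h$ and the firm works with probability $\gamma$. When the debt is large, $(L,l)$ is played until it has come down. At all other times the lottery is played. The firm is willing to work because any saving from shirking is repaid with interest.

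\section{Discussions of the Assumptions and the Construction}\label{sec:disc}
\paragraph{The Two Parts of Assumption \ref{A2}:} Each part supplies one boundary of the account. Since $a^*\notin\BR_1(b^*)$, there is an admissible profile that raises the debt on average and never lowers it. Since $u_1(a^*,b^*)>\underline v_1$, there is one that forces repayment whatever player $1$ does.

\paragraph{Public Randomization:} The device, which is part of the model, serves only to draw from the target lottery. \citet{LP} remark that it can be removed, and that interior points of $\mathcal A$ can be attained exactly under a dimensionality condition. These remarks are not part of their theorems, and we do not pursue them.

\section{Conclusion}\label{sec:conc}
The equilibrium frequencies found by \citet{LP} can all be approximated by keeping one account of the patient player's excess payoffs. The account provides his incentives, and its first two moments show that it seldom interferes with the intended behavior.

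\appendix
\section{Overview of Proofs}\label{app:A}
This appendix constructs the equilibrium and establishes its two properties. Appendix \ref{app:B} deduces the first statements of the theorems, and Appendix \ref{app:C} proves the second statements.

\paragraph{Equilibrium Construction:} Fix $q\in\Delta(\Gamma)$ with marginal $\alpha^*$ and payoff $0$. Let $(\underline\alpha,\underline\beta)$ be an admissible pair that attains $\underline v_1$, so that $u_1(a,\underline\beta)\le-c$ for every $a\in A$. Set
\[
K\equiv(1-\delta)^{-1/2}.
\]
The hypothesis $1-\delta\le c^2/9$ says that $K\ge3/c$. In particular, $K\ge3$. Play depends on the \emph{debt} $x_t$ as follows:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Region & Debt & Prescribed $(\alpha_t,\beta_t)$ & $\E^\sigma[z_t\mid h^t]$\\
\hline
Low & $x_t<1$ & $(\alpha',b^*)$ & in $[c,1]$\\
Middle & $1\le x_t\le K/2$ & drawn from $q$ using $\xi_t$ & $0$\\
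High & $x_t>K/2$ & $(\underline\alpha,\underline\beta)$ & in $[-1,-c]$\\
\hline
\end{tabular}
\end{center}
Here $z_t\equiv u_1(a_t,\beta_t)$ is the payoff of player $1$'s \emph{realized} action against player $2$'s \emph{prescribed} mixed action. After every history, including those that follow deviations, the debt is updated by
\begin{equation}\label{eq:debt}
x_0=0,\qquad\delta x_{t+1}=\max\{0,\,x_t+z_t\}.
\end{equation}
Thus $x_t$ is a function of $h^t$, and we have defined a profile $\sigma$ that does not involve $\pi$.

\begin{Lemma}\label{L:eq}
After every history, $0\le x_t\le K$. If $a_t\in\supp(\alpha_t)$, then $\delta x_{t+1}=x_t+z_t$. For every $\pi\in(0,1)$, $\sigma\in\NE(\delta,\pi)$.
\end{Lemma}

\begin{proof}
Suppose $x_t\le K$. Then $x_t+z_t$ is at most $K-c$ in the high region and at most $K/2+1$ elsewhere. Since $K\ge3/c\ge 3$, both numbers are at most $K-1/K=\delta K$. The first claim follows by induction. For the second, note that $x_t+z_t\ge0$ whenever $x_t\ge1$, while in the low region both $a^*$ and $a'$ give $z_t\ge0$.

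\emph{Player $1$.} By \eqref{eq:debt}, $z_s\le\delta x_{s+1}-x_s$ in every period $s$. Since the debt is bounded, telescoping gives
\[
\sum_{s\ge t}\delta^{s-t}z_s\le-x_t
\]
along every path, with equality if he follows $\sigma_1$ from period $t$ on. Against $\sigma_2$, whatever his strategy, $z_s$ and $u_1(a_s,b_s)$ have the same expectation given $(h^t,\xi_t)$ for every $s\ge t$. So $\sigma_1$ is optimal after every history.

\emph{Player $2$.} If only $a^*$ has been played, then $x_t=0$ by induction, because $u_1(a^*,b^*)=0$. Both types then play $a^*$ with probability at least $\gamma$, so $b^*$ is optimal by \eqref{eq:gamma}. Otherwise she knows that player $1$ is strategic, and $\beta_t$ is optimal because every prescribed pair is admissible.
\end{proof}

The next lemma takes the place of the concentration inequality and the block estimates in the original proof. Let
\[
L\equiv\langle\mathbf 1\{x_t<1\}\rangle\qquad\text{and}\qquad H\equiv\langle\mathbf 1\{x_t>K/2\}\rangle
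\]
be the discounted frequencies of the low and high regions.

\begin{Lemma}\label{L:time}
$L+H\le8/(c^2K)$.
\end{Lemma}

\begin{proof}
Shifting the time index shows that $\delta\langle Y_{t+1}\rangle=\langle Y_t\rangle$ for every bounded process with $Y_0=0$. On the equilibrium path, $\delta x_{t+1}=x_t+z_t$. Averaging this equation and its square gives
\[
\langle x_t\rangle=\langle x_t\rangle+\langle z_t\rangle
\qquad\text{and}\qquad
\delta\langle x_t^2\rangle=\langle x_t^2\rangle+2\langle x_tz_t\rangle+\langle z_t^2\rangle.
\]
Hence $\langle z_t\rangle=0$, and
\[
-2\langle x_tz_t\rangle=(1-\delta)\langle x_t^2\rangle+\langle z_t^2\rangle\le(1-\delta)K^2+1=2.
\]
Now condition on $h^t$, which determines $x_t$, and use the last column of the table:
\[
-1\le\langle x_tz_t\rangle\le L-\frac{cK}{2}H,
\qquad
0=\langle z_t\rangle\ge cL-H.
\]
Since $L\le1$, the first inequality gives $H\le4/(cK)$. The second gives $L\le H/c\le4/(c^2K)$. Adding these bounds and using $c\le1$ completes the proof.
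\end{proof}

\section{Proofs of the First Statements of Theorems 1 and 2}\label{app:B}
\begin{proof}[Proof of Proposition \ref{P1} and Statement 1 of Theorem \ref{T2}]
By Lemma \ref{L:eq}, $\sigma$ is an equilibrium. Conditional on any $h^t$ in the middle region, $a_t$ has distribution $\alpha^*$. Therefore, by Lemma \ref{L:time},
\[
|G^\sigma(a)-\alpha^*(a)|\le L+H\le\frac{8}{c^2}\sqrt{1-\delta}\quad\text{for every }a\in A.
\]
The right-hand side tends to $0$ as $\delta\to1$.
\end{proof}

\begin{proof}[Proof of Statement 1 of Theorem \ref{T1}]
Take a lottery that attains the minimum in \eqref{eq:F}. Its payoff is nonnegative. Since $a'$ is not a Stackelberg action, some $b'\in\BR_2(a')$ has $u_1(a',b')<0$. Mixing the lottery with $(a',b')$ brings its payoff to $0$ and leaves the probability of $a^*$ at most $F^*$. Mixing the result with $(a^*,b^*)$ keeps the payoff at $0$ and raises that probability continuously to $1$. So every $f\in[F^*,1]$ equals $\alpha^*(a^*)$ for some $\alpha^*\in\mathcal A$, and Proposition \ref{P1} applies.
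\end{proof}

\section{Proofs of the Second Statements of Theorems 1 and 2}\label{app:C}
Let $\mathcal C$ be the polytope of distributions $\mu\in\Delta(A\times B)$ that satisfy
\[
\sum_{a\in A}\mu(a,b)\big[u_2(a,b)-u_2(a,\tilde b)\big]\ge0\quad\text{for all }b,\tilde b\in B.
\]
It contains the product $\alpha\otimes\beta$ of every admissible pair. Write $\mu_A$ and $\mu_B$ for the marginals of $\mu$.

\begin{Lemma}\label{L:static}
Let $\mu\in\mathcal C$. If $u_1(\mu)=0$, then $\mu_A\in\mathcal A$. If $u_1(\mu)\ge0$, then $\mu_A(a^*)\ge F^*$.
\end{Lemma}

\begin{proof}
Whenever $\mu_B(b)>0$, the profile $(\mu(\cdot\mid b),b)$ lies in $\Gamma$. The lottery that draws it with probability $\mu_B(b)$ has marginal $\mu_A$ and payoff $u_1(\mu)$. This proves the first claim.

For the second, minimize the probability of $a^*$ over all lotteries on these finitely many profiles that have nonnegative payoff. The feasible set is a simplex cut by one half-space, so the minimum is attained at one of its vertices. Such a vertex is a vertex of the simplex or lies on an edge, so it has at most two positive weights. It is therefore feasible in \eqref{eq:F}, and its probability of $a^*$ is at most $\mu_A(a^*)$.
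\end{proof}

For any $\sigma\in\NE(\delta,\pi)$, define $\mu^\sigma(a,b)\equiv\langle\mathbf 1\{(a_t,b_t)=(a,b)\}\rangle$. Then $\mu^\sigma_A=G^\sigma$, and $u_1(\mu^\sigma)$ is the strategic type's payoff. Let $N\equiv1+\ln\pi/\ln\gamma$.

\begin{Lemma}\label{L:nec}
Every $\sigma\in\NE(\delta,\pi)$ has the following properties.
\begin{enumerate}
\item Some $\nu\in\mathcal C$ satisfies $\max_{a,b}|\mu^\sigma(a,b)-\nu(a,b)|\le N(1-\delta)$.
\item $u_1(\mu^\sigma)\ge-N(1-\delta)$.
\item If $\overline v_1=0$, then $u_1(\mu^\sigma)\le N(1-\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tau\le\infty$ be the first period in which $a_t\ne a^*$. Let $\pi_t$ be the posterior probability of the commitment type in period $t$, and let $p_t$ be the probability that player $2$ assigns to $a^*$. The claims below hold almost surely in equilibrium, and hence almost surely conditional on either type.

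For $t<\tau$, Bayes' rule gives $\pi_{t+1}=\pi_t/p_t\ge\pi_t$. If in addition $b_t\ne b^*$, then $p_t<\gamma$ by \eqref{eq:gamma}, so $\pi_{t+1}\ge\pi_t/\gamma$. Since $\pi_0=\pi$ and $\pi_t\le1$, this happens at most $\ln\pi/\ln\gamma$ times. Counting period $\tau$ as well, we obtain
\begin{equation}\label{eq:count}
(a_t,b_t)\ne(a^*,b^*)\quad\text{in at most $N$ periods }t\le\tau.
\end{equation}
For $t>\tau$, player $2$ knows that player $1$ is strategic, so $(\alpha_t,\beta_t)$ is admissible.

\emph{Part 1.} Replace the outcome in every period $t\le\tau$ by $(a^*,b^*)$, and let $\nu$ be the discounted frequency of outcomes in this altered play, conditional on the strategic type. The history $h^t$ determines whether $t\le\tau$. So given $(h^t,\xi_t)$, the altered outcome is either $(a^*,b^*)$ or a draw from an admissible $\alpha_t\otimes\beta_t$. Both distributions lie in $\mathcal C$, and so does their average $\nu$. By \eqref{eq:count}, we have changed at most $N$ periods, each of weight at most $1-\delta$.

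\emph{Part 2.} By always playing $a^*$, the strategic type generates the same distribution of play as the commitment type. Then $\tau=\infty$, and by \eqref{eq:count} his stage payoff is $0$ in all but at most $N$ periods. His equilibrium payoff is at least the payoff from this deviation.

\emph{Part 3.} Let $V_t$ be the strategic type's expected discounted average payoff from period $t$ on, given $(h^t,\xi_t)$. Let $W$ be the smallest nonnegative number such that, for every $t$, $V_t\le W$ almost surely on $\{t>\tau\}$. Almost surely, each action in $\supp(\alpha_t)$, followed by $\sigma_1$, yields $V_t$. Otherwise, switching to a best action in period $t$ would be a profitable deviation.

On $\{t>\tau\}$, admissibility and $\overline v_1=0$ provide an action $a\in\supp(\alpha_t)$ with $u_1(a,\beta_t)\le0$. This action has positive probability, so $V_{t+1}\le W$ almost surely after it. Hence $V_t\le\delta W$ on $\{t>\tau\}$. It follows that $W\le\delta W$, so $W=0$. The periods after $\tau$ thus contribute
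\[
\sum_{t\ge0}\delta^{t+1}\,\E^\sigma\big[\mathbf 1\{\tau=t\}V_{t+1}\big]\le0
\]
to his payoff. By \eqref{eq:count}, the remaining periods contribute at most $N(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Statement 2 of Theorems \ref{T1} and \ref{T2}]
Take any $\delta_n\to1$ and $\sigma^n\in\NE(\delta_n,\pi)$. Along a subsequence, $\mu^{\sigma^n}$ converges to some $\mu$, and so $G^{\sigma^n}\to\mu_A$. By Lemma \ref{L:nec}, $\mu\in\mathcal C$ and $u_1(\mu)\ge0$, with equality if $\overline v_1=0$. By Lemma \ref{L:static}, $\mu_A(a^*)\ge F^*$, and $\mu_A\in\mathcal A$ if $\overline v_1=0$.

If Statement 2 of Theorem \ref{T1} failed, we could choose the sequence with $G^{\sigma^n}(a^*)\le\widehat f+1/n$, which gives $\mu_A(a^*)\le\widehat f<F^*$. If Statement 2 of Theorem \ref{T2} failed, we could choose it with $\max_a|G^{\sigma^n}(a)-\widehat\alpha(a)|\le1/n$, which gives $\mu_A=\widehat\alpha\notin\mathcal A$. Each case is a contradiction.
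\end{proof}

\end{document}
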